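\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\thom}{\overline{c}_{\gamma}^{S(\eta)}}

\begin{document}

\title{A direct proof of duality for the Conley index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornea showed that the attractor-repellor sequences of a flow and of its inverse are Spanier-Whitehead duals, up to a Thom construction. We give a short proof based on one explicit pairing defined by the flow. It needs neither isolating blocks nor any duality theorem for manifolds, and it applies to flows that are only continuous.
\end{abstract}

\maketitle

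\section{Introduction.}

A flow and its inverse have the same isolated invariant sets but, in general, different Conley indices. The relation between the two has been studied at three levels.

\begin{itemize}
\item[-] For Morse-Smale flows, Franks \cite{Franks} compared the relative attaching maps of the two flows.
\item[-] In homology, McCord \cite{McCord} proved a Poincar\'e-Lefschetz duality for the index (see also \cite{MrozekS}).
\item[-] In stable homotopy, Cornea \cite{Cornea} proved that the two attractor-repellor cofibration sequences are Spanier-Whitehead duals, after one of them is twisted by the normal bundle of the manifold.
\end{itemize}

The last result has become a tool in Seiberg-Witten theory \cite{Manolescu}, \cite{Sasahira}, \cite{KLS}. All these treatments of it pass through index pairs that are manifolds. In \cite{Cornea} such pairs are cut out by smooth Lyapounov functions in general position. Duality comes from a complement argument in a sphere, after Atiyah \cite{Atiyah}, and a further geometric argument compares different choices. Sasahira \cite[\S 2]{Sasahira} makes the pairing explicit by means of collars, and relates the connection maps by a chain of four homotopies. Khandhawit, Lin and Sasahira \cite{KLS} use manifold isolating blocks, together with a theory of tame index pairs that relates blocks to other index pairs.

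The purpose of this note is to prove Cornea's theorem without this geometry. Near an isolated invariant set of a flow $\gamma$ in $\R^m$, we pair a point $x$ of the direct index with a point $y$ of the inverse index by
$$(x,y)\longmapsto \gamma_T x-\gamma_{-T}y,\qquad T\gg 0.$$
The key point is that this map has a compact zero set for arbitrary small index pairs, and that its homotopy class depends only on its germ along that set. The zeros are orbit segments of length $2T$, and each part of the theorem follows by inspecting such segments.

\begin{itemize}
\item The middle part of a long segment is close to the invariant set. This makes the pairing independent of the index pairs. It also identifies the composite of the pairing with a diagonal map as a time map of the flow, which proves duality.
\item No long segment leads from the attractor to the repellor. This gives the duality of all three maps in the two sequences.
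\end{itemize}

From Conley's theory we use only what is needed to define the two sequences. The flow need not be smooth, a possibility raised in the introduction of \cite{Cornea}.

Several ideas are borrowed. Proving duality with a difference map, a diagonal and a straight-line homotopy is the method of Dold and Puppe \cite{DoldP}; here the flow takes over the role of their neighborhood retractions. Viewing the index as a one-point compactification is the approach of Morita \cite{Morita}. Localization at a zero set is familiar from fixed point theory (compare \cite{BeckerG}). Absorbing the normal bundle into an expanding flow is due to Cornea, and we reprove the case we need.

The second section fixes the definitions. The third contains two short preliminaries, followed by the precise statement and its proof.

\section{Recalls.}

For a locally compact, separable, metrizable space $X$, let $X^+$ be its one-point compactification. A pointed map $X^+\to Y^+$ is the same thing as a proper map from an open subset of $X$ to $Y$. We have $(X\times Y)^+=X^+\wedge Y^+$, $S^m=(\R^m)^+$ and $\Sigma X^+=(X\times\R)^+$. Equalities between pointed maps are understood up to homotopy.

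\subsection{Spanier-Whitehead duality.}

A map $\mu:X\wedge X'\to S^m$ is an \emph{$m$-duality} if the slant product with the pull-back of the generator of $\widetilde H^m(S^m)$ gives isomorphisms $\widetilde H_q(X')\to\widetilde H^{m-q}(X)$ \cite{Spanier}. Our spaces are compact and have the pointed homotopy type of well-pointed spaces.

We use the following formal criterion \cite[\S1]{DoldP}: \emph{$\mu$ is a duality if there is a map $\nu:S^m\to X'\wedge X$ for which}
\begin{equation}\label{triangle}
\begin{aligned}
(\mu\wedge1)(1\wedge\nu)&:X\wedge S^m\to S^m\wedge X,\\
(1\wedge\mu)(\nu\wedge1)&:S^m\wedge X'\to X'\wedge S^m
\end{aligned}
\end{equation}
\emph{are homotopy equivalences.} Indeed, the slant product with $\nu_*[S^m]$ maps $\widetilde H^{m-q}(X)$ to $\widetilde H_q(X')$. Up to sign and suspension, the two composites of the slant products are the maps induced by \eqref{triangle}.

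Two cofibration sequences
$$X_1\xrightarrow{i}X_2\xrightarrow{p}X_3\xrightarrow{\delta}\Sigma X_1,\qquad
X_3'\xrightarrow{i'}X_2'\xrightarrow{p'}X_1'\xrightarrow{\delta'}\Sigma X_3'$$
are \emph{$m$-dual} through the $m$-dualities $\mu_l:X_l\wedge X_l'\to S^m$ if
\begin{gather}
\mu_2(i\wedge1)=\mu_1(1\wedge p'),\qquad \mu_2(1\wedge i')=\mu_3(p\wedge1),\label{dualip}\\
\Sigma\mu_1\,(\delta\wedge1)=(-\Sigma\mu_3)(1\wedge\delta').\label{dualdelta}
\end{gather}
In \eqref{dualdelta} the suspension coordinate is placed last, and the minus sign reverses it. This is the usual sign in the dual of a cofibration sequence (compare \cite[\S2.3]{Sasahira}).

\subsection{The Conley index.}

We follow \cite{Conley} and \cite{Salamon}. Let $\gamma$ be a continuous flow on a locally compact, separable metric space, and write $\gamma_Ix=\{\gamma_tx:t\in I\}$. The inverse flow is denoted by $-\gamma$. A compact set $N$ \emph{isolates} $S$ if $S$ is the maximal invariant set in $N$ and lies in its interior.

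\subsubsection{Index sets.}
An index pair for $S$ is a compact pair $(N_1,N_0)$ with three properties: $E=N_1-N_0$ is a neighborhood of $S$ whose closure isolates $S$; an orbit segment in $N_1$ that starts in $N_0$ stays in $N_0$; and an orbit meets $N_0$ before it leaves $N_1$. We call $E$ an \emph{index set}. Then $N_1/N_0=E^+$. Put
$$E_t=\{x:\gamma_{[0,t]}x\subset E\}.$$
We need three elementary facts.

\begin{itemize}
\item[(P1)] The set $\{(x,t):x\in E_t\}$ is open in $E\times[0,\infty)$. Indeed, $x\in E$ lies in $E_t$ exactly when $\gamma_{[0,t]}x$ misses $N_0$.
\item[(P2)] An orbit segment in $\overline E$ that ends in $E$ lies in $E$. Indeed, if it met $N_0$ it would end there.
\item[(P3)] If $N$ isolates $S$, the compact sets $\{z:\gamma_{[-T,T]}z\subset N\}$ decrease to $S$. So for large $T$ they lie in any given neighborhood of $S$.
\end{itemize}

By (P1) and (P2), the maps $\gamma_t:E_t\to E$ are proper and extend to a homotopy $\phi_t:E^+\to E^+$ with $\phi_0=1$.

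\subsubsection{Connected simple systems.}
Every isolating neighborhood contains an index pair. Let $E$, $\widetilde E$ be index sets for $S$. Take $T$ so large that $\gamma_{[-T,T]}z\subset E$ implies $z\in\widetilde E$, and likewise with the two sets exchanged. The standard comparison map $c:E^+\to\widetilde E^+$ \cite[Lemma 4.7]{Salamon} is
\begin{equation}\label{comparison}
c(x)=\gamma_{3T}x\quad\text{on}\quad\{x:\gamma_{[0,2T]}x\subset E,\ \gamma_{[T,3T]}x\subset\widetilde E\}.
\end{equation}
Its homotopy class does not depend on $T$. These classes are closed under composition and include the identities. They make the spaces $E^+$ into a \emph{connected simple system}, the Conley index $c_\gamma(S)$. A morphism between such systems is a family of homotopy classes compatible with the comparison maps. Any nonempty compatible family extends uniquely to a morphism.

\subsubsection{Attractor-repellor sequences.}
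An attractor-repellor decomposition $(S;A,A^*)$ consists of disjoint compact invariant sets $A,A^*\subset S$ such that all other orbits in $S$ have their $\alpha$-limit in $A^*$ and their $\omega$-limit in $A$. Every isolating neighborhood of $S$ contains an NDR triple $N_0\subset N_1\subset N_2$ such that $(N_1,N_0)$, $(N_2,N_0)$, $(N_2,N_1)$ are index pairs for $A$, $S$, $A^*$. Call their index sets $P$, $E$, $Q$. Thus $E=P\sqcup Q$, the set $P$ is closed in $E$, and an orbit segment in $E$ cannot pass from $P$ to $Q$. The cofibration sequence
$$P^+\xrightarrow{i}E^+\xrightarrow{p}Q^+\xrightarrow{\delta}\Sigma P^+$$
defines a sequence $c_\gamma(S;A,A^*)$ of connected simple systems that does not depend on the triple \cite[\S\S4--5]{Salamon}.

To describe $\delta$, write the mapping cone of $i$ as $C^+$, where
$$C=(E\times\{0\})\cup(P\times[0,\infty)).$$
The open subsets $Q\times\{0\}$ and $P\times(0,\infty)$ of $C$ give collapsing maps $q:C^+\to Q^+$ and $d:C^+\to\Sigma P^+$. Here we identify $(0,\infty)$ with $\R$ by an increasing homeomorphism equal to $s\mapsto s-1$ near $1$. The map $q$ is a homotopy equivalence, and $\delta$ is defined by $\delta q=d$.

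\subsubsection{The Thom index.}
Let $\eta$ be a riemannian vector bundle over a compact manifold $B$, with disk bundle $D(\eta)$ and sphere bundle $S(\eta)$. Let $\gamma$ be a flow on $B$ with a lift $\gamma'$ to $S(\eta)$. Every smooth flow has a lift, given by an orthogonal connection. The objects of the \emph{Thom index} $\thom(S)$ of \cite{Cornea} are the reduced mapping cones of the projections $(S(\eta)|_E)^+\to E^+$. Its comparison maps are induced by the maps \eqref{comparison} for $\gamma'$ and $\gamma$. The three cones over $P$, $E$, $Q$ form the cofibration sequence $\thom(S;A,A^*)$.

\section{Local maps, bundles and duality.}

\subsection{Local maps.}

\begin{defi}
A \emph{local map} from $X$ to $\R^m\times Y$ is a continuous map $(f,g):O\to\R^m\times Y$, with $O$ open in $X$, such that $g$ is proper on the \emph{zero set} $Z=f^{-1}(0)$. When $Y$ is a point we omit $g$, and the condition says that $Z$ is compact. Two local maps are \emph{equivalent} if they have the same zero set and agree near it.
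\end{defi}

\begin{lem}\label{local}
Every local map is equivalent to a proper one. Equivalent proper local maps define homotopic maps $X^+\to S^m\wedge Y^+$.
\end{lem}

\begin{proof}
Let $O'\subset O$ be an open neighborhood of $Z$. Take a locally finite partition of unity $(\rho_l)$ on $Y$ with compact supports. Choose $\chi_l:O\to[0,1]$, compactly supported in $O'$ and equal to $1$ near the compact set $Z\cap g^{-1}(\operatorname{supp}\rho_l)$. Then $\lambda=\sum_l(\rho_l\circ g)\chi_l$ equals $1$ near $Z$. For $K\subset Y$ compact, the closed subset $\{|f|\le r\lambda,\ g\in K\}$ of $O$ lies in $\{\lambda>0\}$, hence in finitely many of the sets $\operatorname{supp}\chi_l$. So it is compact. Therefore $(f/\lambda,g)$ is proper on $\{\lambda>0\}$, and it is equivalent to $(f,g)$.

If $(f,g)$ is already proper, it is joined to $(f/\lambda,g)$ by the proper homotopy $\bigl(f/(s+(1-s)\lambda),g\bigr)$, defined where the denominator is positive. Given two equivalent proper maps, choose $O'$ so that they agree on it. Both are then homotopic to the same map $(f/\lambda,g)$.
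\end{proof}

A local map thus has a well-defined \emph{class} $X^+\to S^m\wedge Y^+$. Passing to proper representatives shows that classes are compatible with precomposition by pointed maps, with smash product by an identity, and with suspension. A local map on $X\times[0,1]$ gives equal classes at its two ends.

\subsection{The Thom index.}

Extend the lift $\gamma'$ radially to a norm-preserving flow on the total space of $\eta$, and put $\Gamma_tv=e^t\gamma'_tv$. This flow restricts to $\gamma$ on the zero section, which contains all its bounded orbits.

\begin{prop}\label{thom}
There are isomorphisms of cofibration sequences
\begin{align*}
\thom(S;A,A^*)&\cong c_\Gamma(S;A,A^*),\\
c_{-\gamma}(S;A^*,A)&\cong c_{-\Gamma}(S;A^*,A).
\end{align*}
\end{prop}

\begin{proof}
Let $(N_1,N_0)$ be an index pair for $\gamma$, with index set $E$. Then $(D(\eta)|_{N_1},\,D(\eta)|_{N_0}\cup S(\eta)|_{N_1})$ is an index pair for $\Gamma$, with index set $\widehat E=\{v\in\eta|_E:|v|<1\}$. This set is the open mapping cylinder of $S(\eta)|_E\to E$. Hence $\widehat E^+$ is also the object of the Thom index given by $E$. For $0\le s\le1$ consider the maps $v\mapsto e^{3sT}\gamma'_{3T}v$, defined for $v$ over the domain of \eqref{comparison} with $e^{3sT}|v|<1$. They form a proper homotopy from the comparison map of the Thom index to that of $\Gamma$. An NDR triple $(N_l)$ gives the NDR triple $(D(\eta)|_{N_l}\cup S(\eta)|_{N_2})$, and both sequences are represented by $\widehat P^+\to\widehat E^+\to\widehat Q^+$.

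If $F$ is an index set for $-\gamma$, then $D(\eta)|_F$ is one for $-\Gamma$. The zero section $F^+\to(D(\eta)|_F)^+$ is a homotopy equivalence. It commutes strictly with the comparison maps and with the maps given by a triple.
\end{proof}

\subsection{Duality.}

Let $B$ be a compact smooth $n$-manifold embedded in $S^m$, $m=n+k$, and let $\eta$ be its normal bundle. Let $\gamma$ be a smooth flow on $B$ or, more generally, a continuous flow that lifts to $S(\eta)$. Let $S$ be an isolated invariant set, disjoint from $\partial B$ if $B$ has a boundary.

\begin{theo}\label{main}
For every attractor-repellor decomposition $(S;A,A^*)$, the sequences $\thom(S;A,A^*)$ and $c_{-\gamma}(S;A^*,A)$ are Spanier-Whitehead duals.

More precisely, write $S^m=\R^m\cup\{\infty\}$ with $\infty\notin S$. The sequences are $m$-dual through morphisms of connected simple systems
$$\mu_K:\thom(K)\wedge c_{-\gamma}(K)\to S^m,\qquad K=A,\ S,\ A^*,$$
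whose construction depends only on the embedding. The suspensions $\Sigma\mu_K$ are also independent of the point $\infty$.
\end{theo}

When $S=S^m$ there is no point $\infty$ to choose. The theorem is then applied to $B\subset S^m\subset S^{m+1}$, which suspends the first sequence once.

\begin{proof}
There are five steps.

\subsubsection*{Reduction to Euclidean space.}
Let $U$ be a relatively compact open neighborhood of $S$ in $B-(\partial B\cup\{\infty\})$. For small $\varepsilon>0$, the tubular map $j(v)=\exp(\varepsilon v/\sqrt{1+|v|^2})$ identifies $\eta|_U$ with an open subset of $\R^m$. By Proposition \ref{thom} it suffices to prove the duality for $\Gamma$ and $-\Gamma$. In the next three steps we write $\gamma$ for $\Gamma$. All we use is that $S$ has an open neighborhood identified with an open subset of $\R^m$. We fix an isolating neighborhood $N$ of $S$ inside it.

\subsubsection*{The pairing.}
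Let $E,F\subset N$ be index sets of $S$ for $\gamma$ and $-\gamma$ respectively. Put $F_t=\{y:\gamma_{[-t,0]}y\subset F\}$, and let $\psi_t:F^+\to F^+$ be the analogue of $\phi_t$. By (P3) we can choose $T$ such that
\begin{equation}\label{long}
\gamma_{[-T,T]}z\subset N\ \Longrightarrow\ z\in\operatorname{Int}(E\cap F).
\end{equation}
On the open subset $E_T\times F_T$ of $E\times F$ define
$$f(x,y)=\gamma_Tx-\gamma_{-T}y\in\R^m.$$
Its zero set $Z$ consists of the pairs $(\gamma_{-T}z,\gamma_Tz)$ with $\gamma_{[-T,0]}z\subset E$ and $\gamma_{[0,T]}z\subset F$. These conditions on $z$ do not change if $E$ and $F$ are replaced by their closures. Indeed, \eqref{long} then gives $z\in E\cap F$, and (P2) applies to both half segments. So $Z$ is compact, and $f$ has a class
$$\mu:E^+\wedge F^+\to S^m.$$
Increasing $T$ by $t$ replaces $\mu$ by $\mu(\phi_t\wedge\psi_t)=\mu$.

Let $\widetilde E\subset N$ be another index set for $\gamma$, with pairing $\widetilde\mu$, and let $T$ satisfy \eqref{long} for both. The maps $\widetilde\mu(c\wedge1)$ and $\mu(\phi_{3T}\wedge1)$ are the classes of two local maps with the same formula, $\gamma_{4T}x-\gamma_{-T}y$. If $\gamma_{[0,5T]}x\subset N$, then $\gamma_{[T,4T]}x\subset E\cap\widetilde E$ by \eqref{long}. So both zero sets are equal to
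$$\{(x,y)\in E_T\times F_T:\ y=\gamma_{5T}x,\ \gamma_{[0,5T]}x\subset N\}.$$
Hence $\widetilde\mu(c\wedge1)=\mu$. The same argument applies to a change of $F$. We obtain a morphism $\mu_S:c_\gamma(S)\wedge c_{-\gamma}(S)\to S^m$. It does not depend on $N$, because $N$ does not occur in $f$ and any two isolating neighborhoods contain a third.

\subsubsection*{Duality of the indices.}
By \eqref{long}, the set $V=E_T\cap F_T$ lies in $\operatorname{Int}(E\cap F)$. So it is open in $\R^m$, by (P1). The map
$$V\to F\times E,\qquad z\mapsto(\gamma_{-T}z,\gamma_Tz),$$
is proper, being the closed diagonal embedding of $V$ in $F_T\times E_T$ followed by a proper map. It defines $\nu:S^m\to F^+\wedge E^+$.

The composite $(\mu\wedge1)(1\wedge\nu)$ is the class of the local map from $E\times\R^m$ to $\R^m\times E$ given by
$$(x,z)\mapsto(\gamma_Tx-\gamma_{-2T}z,\ \gamma_Tz),\qquad x\in E_T,\quad z\in E_T\cap F_{2T}.$$
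A zero is a pair $(x,\gamma_{3T}x)$ such that the orbit of $x$ lies in $E$ during $[0,T]$, in $F$ during $[T,3T]$, and in $E$ during $[3T,4T]$. By \eqref{long} this says exactly that $x\in E_{4T}$. Restrict to such $x$ and consider, for $0\le s\le1$,
$$\bigl(\gamma_{T+2sT}x-\gamma_{-2T+2sT}z,\ \ \gamma_T((1-s)z+s\gamma_{3T}x)\bigr)$$
on the open set where $(1-s)z+s\gamma_{3T}x\in V$. For every $s$ the zero set is $\{(x,\gamma_{3T}x):x\in E_{4T}\}$. On it the second component is the proper map $\gamma_{4T}:E_{4T}\to E$. So this is a homotopy of local maps.

At $s=1$ it is equivalent to the proper map $(\gamma_{3T}x-z,\gamma_{4T}x)$ on $E_{4T}\times\R^m$. Shrinking the bounded term $\gamma_{3T}x$ linearly to $0$, we find that $(\mu\wedge1)(1\wedge\nu)$ is homotopic to
$$x\wedge z\mapsto(-z)\wedge\phi_{4T}(x).$$
This is a homotopy equivalence.

Exchanging $(\gamma,E)$ with $(-\gamma,F)$ only permutes the factors and changes the sign of $f$. So the second map in \eqref{triangle} is also a homotopy equivalence, and $\mu_S$ is an $m$-duality.

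\subsubsection*{Duality of the sequences.}
Choose NDR triples in $N$ for both flows. They give $E=P\sqcup Q$ and $F=P'\sqcup Q'$, where $P,P'$ are index sets of $A$ and $Q,Q'$ are index sets of $A^*$. The set $P$ is closed in $E$, and $Q'$ is closed in $F$. In forward time, a segment in $E$ cannot leave $P$ and a segment in $F$ cannot leave $P'$.

The closure of $P\cup P'$ misses $A^*$, because $Q$ and $Q'$ are neighborhoods of $A^*$. An orbit in $N$ whose negative half lies in this closure is therefore contained in $A$. In particular $\overline{P\cup P'}$ isolates $A$, and likewise $\overline{Q\cup Q'}$ isolates $A^*$. By the two previous steps, for large $T$ the restrictions of $f$ to $P_T\times P'_T$ and $Q_T\times Q'_T$ represent $m$-dualities $\mu_A$ and $\mu_{A^*}$. Let $Z_A,Z_{A^*}\subset Z$ be their zero sets. We claim that, for large $T$,
\begin{equation}\label{zeros}
Z\cap(P\times F)=Z_A,\qquad Z\cap(E\times Q')=Z_{A^*}.
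\end{equation}
The compact sets $\{z:\gamma_{[-T,0]}z\subset\overline P,\ \gamma_{[0,T]}z\subset N\}$ decrease to $A$, so they eventually lie in $P'$. Let $(\gamma_{-T}z,\gamma_Tz)\in Z$ with $\gamma_{-T}z\in P$. Then $\gamma_{[-T,0]}z\subset P$, hence $z\in P'$, hence $\gamma_{[0,T]}z\subset P'$. This proves the first equality. The second follows by reversing time.

The maps $\mu_S(i\wedge1)$ and $\mu_A(1\wedge p')$ are the classes of $f$ on the open subsets $P_T\times F_T$ and $P_T\times P'_T$ of $P\times F$. These local maps are equivalent by \eqref{zeros}. This gives the first relation in \eqref{dualip}, and the second is symmetric.

For the connection maps, take $C,q,d$ as in \S2.2.3. Let $C',q',d'$ be their analogues for $Q'\subset F$. On the part of $C\times C'$ where $f$ is defined, put
$$H_a(x,s,y,t)=(f(x,y),\ s-t-a)\in\R^{m+1},\qquad -1\le a\le1.$$
At a zero with $s>0$ we have $x\in P$. Then $y\in P'$ by \eqref{zeros}, and so $t=0$. Thus $st=0$ at every zero, which forces $s,t\le1$. The zero set of the whole family is therefore compact, and $H_1$ and $H_{-1}$ have the same class.

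The zeros of $H_1$ are given by $s=1$, $t=0$, $(x,y)\in Z_A$. Near them $x\in P_T$, $y\in P'_T$ and $t=0$, so $H_1=(f,s-1)$. Its class is $\Sigma\mu_A(d\wedge q')$. In the same way $H_{-1}=(f,1-t)$ near its zeros, and its class is $(-\Sigma\mu_{A^*})(q\wedge d')$. Now $d=\delta q$ and $d'=\delta'q'$, and $q\wedge q'$ is a homotopy equivalence. Cancelling it gives \eqref{dualdelta}.

\subsubsection*{Dependence on the embedding.}
Return to the original notation. If $E,F\subset B$ are small index sets of $K$ for $\gamma$ and $-\gamma$, then $\mu_K:\widehat E^+\wedge F^+\to S^m$ is the class of
$$(v,y)\mapsto j(e^T\gamma'_Tv)-\gamma_{-T}y.$$
At a zero, $v$ lies in the zero section. The zero set therefore depends neither on $\varepsilon$ nor on the lift. Varying $\varepsilon$ is a homotopy of local maps. For a second lift $\gamma''$, so is replacing $\gamma'_T$ by $\gamma'_{sT}\gamma''_{(1-s)T}$. The same interpolation shows that the comparison maps of the Thom index do not depend on the lift. Hence $\mu_K$ involves no choice besides the embedding.

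Finally, $\Sigma\mu_K$ is the class of
$$(v,r,y)\mapsto h(j(\Gamma_Tv),r)-h(\gamma_{-T}y,0),$$
where $h$ is the identity of $\R^m\times\R$. Any orientation-preserving smooth embedding $h:\R^{m+1}\to\R^{m+1}$ gives the same class, since it is isotopic to the identity and the zero set does not depend on $h$. Take $h(u,r)=e^ru$, where $u\in\R^m=S^m-\{\infty\}$ is viewed on the unit sphere of $\R^{m+1}$, with the orientation induced by $h$. The formula becomes $e^rj(\Gamma_Tv)-\gamma_{-T}y$, in which $\infty$ does not appear.
\end{proof}

If $\eta$ is trivial, every continuous flow has the product lift, and $\widehat E^+=\Sigma^kE^+$ compatibly with triples and comparison maps. We obtain:

\begin{cor}
For a continuous flow on a closed, stably parallelizable manifold, the connection maps $c_\gamma(A^*)\to\Sigma c_\gamma(A)$ and $c_{-\gamma}(A)\to\Sigma c_{-\gamma}(A^*)$ are Spanier-Whitehead duals.
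\end{cor}

\begin{rem}
The two provisos attached to the theorem cannot be removed. An attracting endpoint of an interval has index $S^0$, while its index for the inverse flow is trivial; so $S$ must avoid $\partial B$. For $S=B=S^2$, a $2$-duality would be a map $S^2\times S^2\to S^2$ of bidegree $(\pm1,\pm1)$, which the cup product rules out; so one suspension is needed when $S=S^m$.
\end{rem}

\end{document}
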